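\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Phig}{\Phi_{\mathrm g}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SW}{\v{S}ileikis and Warnke}

\title{Extension Counts in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$ with a set of root vertices. For each placement $x$ of the roots in the random graph $G(n,p)$, let $X_x$ count the copies of $H$ that extend $x$. In 1990 Spencer gave sufficient conditions for all these counts to be close to their mean $\mu$. \SW{} found the correct conditions for several classes of rooted graphs, showed that the natural guess fails in general, and left the general case open.

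We settle it. For every rooted graph, and every $p\le 1/2$ above the threshold at which a typical $x$ has an extension, we determine the order of magnitude of $\max_x|X_x-\mu|$. The answer consists of two Gaussian terms and an explicit third term, obtained by iterating Lata{\l}a's formula for Poisson moments along a partial order associated with $H$. It also gives the order of $\max_x X_x$. In particular, it does so for all rooted trees in the sparse range $1\ll np\ll\ln n$.

The main tool is a multi-scale exponential-moment bound, related to the $L$-function method in Molinaro's work on stochastic load balancing. It applies to dependent summands and to scales that are determined by the random graph itself.
\end{abstract}

\section{Introduction}

We study how evenly the copies of a small graph are spread over a random graph. Let $H$ be a fixed graph with at least one edge, and let $R\subset V(H)$ be a nonempty set of \emph{roots}. We assume that no edge joins two roots and that every non-root vertex lies on an edge. For an injective placement $x:R\to[n]$, the \emph{extension count} $X_x$ is the number of injective maps $V(H)\to[n]$ that agree with $x$ on $R$ and send all edges of $H$ to edges of $G(n,p)$. Degrees, codegrees and the number of triangles at a vertex are examples. With $\mu=\E X_x$, the quantity of interest is
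\[
D:=\max_x\frac{|X_x-\mu|}{\mu}.
\]
Bounds on $D$ are a standard ingredient in the theory of random graphs, going back to the zero-one laws of Shelah and Spencer~\cite{ShS}.

A \emph{subgraph} $J$ is a set of edges of $H$. Let $V(J)$ be the set of non-root vertices it covers, and put $v_J=|V(J)|$, $e_J=|J|$ and $\mu_J=n^{v_J}p^{e_J}$. Call $J$ \emph{grounded} if it has an edge at a root. Let
\[
\Phi:=\min_{J\neq\emptyset}\mu_J,\qquad \Phig:=\min_{J\text{ grounded}}\mu_J,\qquad m:=\max_{J\ne\emptyset}\frac{e_J}{v_J},
\]
with $\Phig=\infty$ if no subgraph is grounded. A subgraph is \emph{primal} if $e_J=mv_J$. The rooted graph is \emph{strictly balanced} if $H$ is its only nonempty primal subgraph.

Spencer~\cite{Spencer} gave sufficient conditions for $D<\eps$ to hold with high probability (whp), and asked whether they are necessary in the strictly balanced case. Polynomial concentration inequalities~\cite{KV,SS} give further sufficient conditions, but lose powers of $\ln n$. \SW~\cite{SW22} answered Spencer's question. They showed that, for $\eps\in[n^{-\alpha},1]$, the transition occurs at $\eps^2\Phi\asymp\ln n$ if there is a unique nonempty primal subgraph and it is grounded. It occurs at $\eps^2\Phi\asymp1$ if no primal subgraph is grounded. They also gave rooted graphs for which $\eps^2\Phi\gg\ln n$ does not imply $D<\eps$, and posed the problem of finding the correct conditions for all rooted graphs.

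A related problem asks for $\max_xX_x$ when the counts are not concentrated. For trees rooted at a vertex, Ara\'ujo, Griffiths, \v{S}ileikis and Warnke~\cite{AGSW} found its asymptotics when $np(1-p)\gg\ln n$. In the range $1\ll np\ll\ln n$ they did so for special families of trees. To our knowledge, neither problem has been solved in general, even up to constant factors.

The difficulty is that an extension is built in stages. An excess in one stage creates more places where the next stage can have an excess, and the scales of these excesses are not known in advance.

\subsection{Our results and techniques}

Throughout, $k:=\ln n$.

\paragraph{$L$-function method.} A maximum over polynomially many placements is governed by moments of order $k$. Lata{\l}a~\cite{Latala} showed that the moments of a sum of independent nonnegative variables are determined, up to constants, by a sum of deterministic proxies, one for each variable. For a Poisson variable of mean $\nu\in[1,k]$, his theorem says that the $L_k$-norm has order
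\[
\kappa(\nu):=\frac{k}{\ln(\ee+k/\nu)} .
\]
Molinaro~\cite{Molinaro} used these proxies for stochastic load balancing. There each machine has its own unknown scale, and a logarithmic loss is avoided by one inequality that covers all the scales together. Our multi-scale bound for extension counts is analogous, and its weights are chosen using the same proxies.

\paragraph{The formula.} Primal subgraphs are closed under union and intersection. Let $H^*$ be the largest one and fix a maximal chain $\emptyset=J_0\subset J_1\subset\dots\subset J_s=H^*$ of them. The differences $B=J_i\setminus J_{i-1}$ are the \emph{blocks}. The \emph{new vertices} of $B$ are $V_B=V(J_i)\setminus V(J_{i-1})$, and the other endpoints of its edges are its \emph{anchors}. Put $\lambda_B=n^{|V_B|}p^{e_B}$.

Order the blocks by the transitive closure of the relation ``$B'\prec B$ if $V_{B'}$ contains an anchor of $B$''. The primal subgraphs are exactly the unions of down-sets of blocks (Lemma~\ref{lem:blocks}), and we identify the two. A block $B$ is \emph{grounded} if some $B'\preceq B$ has an edge at a root, and \emph{free} otherwise.

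\begin{definition}\label{def:gamma}
Let $A$ be a set of blocks, and let $B_1,\dots,B_\ell$ be its maximal elements that are grounded. Let $A_i$ consist of the blocks of $A$ that lie strictly below $B_i$ and below no other $B_j$. Let $A_0$ consist of the blocks of $A$ that are not $\preceq B_i$ for any $i$. Define $\Gamma(\emptyset)=1$ and, recursively,
\[
\Gamma(A):=\prod_{B\in A_0}\lambda_B\cdot\prod_{i=1}^{\ell}\kappa\big(\lambda_{B_i}\Gamma(A_i)\big).
\]
Finally, with the convention that an empty maximum is $0$, let
\[
\Lambda:=\sqrt{\frac{k}{\Phig}}+\max_{J\text{ grounded and primal}}\frac{\Gamma(J)}{\mu_J}.
\]
\end{definition}

The blocks of $A_0$ are free. The blocks that lie below two or more of the $B_i$ are called \emph{shared}. They contribute no factor, because the best way to create many copies is to build on a single occurrence of each of them.

Our main result is that $D$ has order $\Lambda+\Phi^{-1/2}$.

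\begin{thm}\label{thm:main}
For every rooted graph there are constants $c,C>0$ with the following property. Suppose that $p\le1/2$ and $\Phi\to\infty$. Then for every sequence $h\to\infty$, whp
\[
\max\big\{c\Lambda,\ \Phi^{-1/2}/h\big\}\ \le\ D\ \le\ C\Lambda+h\,\Phi^{-1/2}.
\]
The upper bound also holds for $p>1/2$.
\end{thm}

We do not determine the constants, and we do not treat $p$ below the threshold $\Phi\to\infty$.

\paragraph{Quick application: when are all the counts concentrated?} Theorem~\ref{thm:main} solves the problem of~\cite{SW22}.

\begin{cor}\label{cor:conc}
If $p\le 1/2$ and $\Phi\to\infty$, then for every $\eps=\eps(n)>0$
\[
\lim_{n\to\infty}\Pr(D<\eps)=\begin{cases}1&\text{if }\eps\ge2C\Lambda\text{ and }\eps^2\Phi\to\infty,\\ 0&\text{if }\eps\le c\Lambda\text{ or }\eps^2\Phi\to0.\end{cases}
\]
For arbitrary $p$, we have $D\to0$ in probability if and only if $\Phi\to\infty$ and $\Lambda\to0$.
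\end{cor}

As an illustration, take a $K_4$ with one root and add two vertices, each joined to the same two non-root vertices. This is the kind of example considered in~\cite{SW22}. Here $D\to0$ if and only if
\[
np^2\gg(\ln n/\ln\ln n)^{2/5},
\]
whereas $\Phi\gg\ln n$ already holds for $np^2\gg(\ln n)^{1/3}$.

\paragraph{Another application: the maximum count.} For trees the recursion becomes one-dimensional.

\begin{cor}\label{cor:max}
If $p\le1/2$ and $\Phi\to\infty$, then whp $\max_xX_x=\Theta\big((1+\Lambda)\mu\big)$.

In particular, let $H$ be a tree rooted at one vertex and let $d=np\to\infty$. Put $f_0=1$ and $f_j=\kappa(df_{j-1})$. Then whp
\[
\max_xX_x=\Theta\Big(\max_J\ d^{\,e_H-e_J}\prod_{w}f_{j(w)}\Big).
\]
Here $J$ ranges over the subtrees containing the root, including the trivial one, and $w$ ranges over the non-root leaves of $J$. The number $j(w)$ counts the edges on the path from the root to $w$ that lead to no other leaf of $J$.
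\end{cor}

The corollaries and the example are verified in Appendix~\ref{app:cor}.

\paragraph{Techniques.} Each placement of the anchors of a block plays the role of a machine, and the ways of completing the block play the role of jobs. Three issues arise. First, the jobs are dependent; we handle this with a version of the $L$-function bound for disjoint families. Second, the scale of each machine depends on the whole graph, and a union bound over the choices of scales is too expensive. We hide a random part of the edges and read the scales off the rest (Theorem~\ref{thm:multi}). Third, the bounds for different blocks must be combined without sorting copies into dyadic classes. We evaluate them all at a single typical copy (Theorem~\ref{thm:count}). The lower bound comes from planting a structure that cannot be detected.

Several ingredients are borrowed. Decompositions into primal subgraphs appear in~\cite{BW,Spencer,SW22}. The reduction to disjoint extensions follows~\cite{Spencer,ET}. Our counting argument is a pointwise form of the entropy method of~\cite{FK}, with a chain-rule step familiar from bounds on database joins~\cite{ANS}. The planted structure iterates the ``locally disjoint'' mechanism of~\cite{SW19}; a related construction appears in~\cite{CHMS}.

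\subsection{Notation}

Let $\omega:=pn^{1/m}$, so that $\mu_J=\omega^{e_J}n^{v_J-e_J/m}$ and $\lambda_B=\omega^{e_B}$. Thus $\Phi\to\infty$ is equivalent to $\omega\to\infty$, which we assume from now on. In particular $\Phi\ge\omega$ and $\lambda_B\ge\omega$. We write $\dn B=\{B':B'\preceq B\}$ and $B^-=\dn B\setminus\{B\}$.

Implied constants depend only on the rooted graph, and $n$ is large. A statement holds \emph{with overwhelming probability} (w.o.p.) if, for any given constant $a$, it fails with probability at most $n^{-a}$ once its implied constants are large enough. We only need one sufficiently large $a$. The following facts are proved in Appendix~\ref{app:blocks}.

\begin{lemma}\label{lem:blocks}
There is a constant $c_0\in(0,1]$ such that the following hold.
\begin{enumerate}
\item The primal subgraphs are the unions of down-sets of blocks. Every other $J$ has $v_J-e_J/m\ge c_0$.
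\item Every edge of a block $B$ has an endpoint in $V_B$, and $V_B$ spans a connected subgraph of $B$.
\item Let $\emptyset\ne U\subseteq V_B$, and let $F\subsetneq B$ have all its new endpoints in $U$. Then $n^{|U|}p^{|F|}\ge n^{c_0}$.
\end{enumerate}
\end{lemma}

Most of the work takes place in the \emph{partite model}. Every vertex $u$ of $H$, root or not, has its own class $W_u$ of $n$ vertices. For every edge $uv$ of $H$, each pair in $W_u\times W_v$ is present independently with probability $p$. A placement $x$ sends each root into its class. A \emph{copy of $J$ at $x$} sends each $u\in V(J)$ into $W_u$ so that all edges of $J$ are present. The number $X_{J,x}$ of such copies has mean $\mu_J$.

Writing each edge indicator as $p$ plus a centered variable gives an orthogonal decomposition
\begin{equation}\label{eq:var}
\frac{X_{J,x}}{\mu_J}=1+\sum_{\emptyset\ne J'\subseteq J}Y_{J',x},\qquad \E Y_{J',x}=0,\qquad\Var\,Y_{J',x}\le\frac1{\mu_{J'}},
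\end{equation}
where $Y_{J',x}$ does not depend on $J$.

\section{The $L$-function method}

\begin{definition}
For a nonnegative random variable $Y$ and parameters $\eps>0$ and $q\ge1$, let
\[
L_{\eps,q}(Y):=\frac1q\ln\E\Big(1+\frac Y\eps\Big)^q .
\]
\end{definition}

\begin{thm}[Lata{\l}a~\cite{Latala}]
Let $Y_1,\dots,Y_N$ be independent and nonnegative. If $\sum_iL_{\eps,q}(Y_i)=1$, then $\eps/10\le\big(\E(\sum_iY_i)^q\big)^{1/q}\le\ee\,\eps$.
\end{thm}

Splitting a Poisson variable of mean $\nu$ into many Bernoulli variables turns the condition into $\nu((1+1/\eps)^q-1)=q$. For $q=k$ and $1\le\nu\le k$ this gives $\eps\asymp\kappa(\nu)$.

The upper bound in the theorem comes from the identity
\[
\E\prod_i(1+Y_i/\eps)^q=\exp\Big(q\sum_iL_{\eps,q}(Y_i)\Big).
\]
We need this step for dependent summands, and it survives as an inequality if only disjoint ones are counted.

\begin{lemma}\label{lem:L}
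Let $(E_b)_b$ be a finite family of sets of potential edges. Let $\xi_b$ indicate that all edges of $E_b$ are present, and let $a_b\ge0$. Let $Z$ be the maximum of $\sum_{b\in M}a_b\xi_b$ over the sets $M$ of indices whose $E_b$ are pairwise disjoint. Then
\[
\E\,\ee^{Z}\le\prod_b\E\,\ee^{a_b\xi_b}\le\exp\Big(\sum_b(\ee^{a_b}-1)\,\E\xi_b\Big).
\]
\end{lemma}

For $a_b=q\ln(1+w_b/\eps)$, the middle term equals $\exp(q\sum_bL_{\eps,q}(w_b\xi_b))$.

\begin{proof}
Expand $\prod_b(1+(\ee^{a_b}-1)\xi_b)$ over a maximizing set. This gives
\[
\ee^Z\le\sum_M\prod_{b\in M}(\ee^{a_b}-1)\xi_b,
\]
where $M$ ranges over all sets of indices with pairwise disjoint $E_b$. The variables within each product are independent. Take expectations and then drop the restriction on $M$.
\end{proof}

\section{Towards extension counts: controlling one block at a time}\label{sec:blocks}

In this section we work in the partite model and assume that $\omega\le k^{O(1)}$. This is the only range in which the term $\Gamma$ matters.

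A \emph{site} of a block $B$ is a placement $y$ of its anchors in their classes. An \emph{instance} on $y$ is a placement of $V_B$ for which all edges of $B$ are present. The number $T_B(y)$ of instances on $y$ has mean $\lambda_B$. Two instances are \emph{disjoint} if they have no new vertex in common, in which case they have no edge in common. Different blocks use independent sets of edges.

\subsection{Relating instances and disjoint families}

\begin{lemma}\label{lem:disj}
Let $\cY$ be a fixed set of $k^{O(1)}$ sites of $B$. W.o.p., the instances on sites of $\cY$ become pairwise disjoint after $O(1)$ of them are deleted. With probability $1-o(1)$, no deletion is needed.
\end{lemma}

\begin{proof}
Consider sequences of such instances in which every term has an edge that is in no earlier term. Call a term \emph{overlapping} if it shares a new vertex with an earlier one. Fix a constant $\ell$. We bound the expected number of sequences of length at most $2\ell$ with $\ell$ overlapping terms, one term at a time.

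A non-overlapping term contributes a factor of at most $|\cY|\lambda_B$. An overlapping term repeats a nonempty set $U$ of new vertices and a set $F\subsetneq B$ of edges. By Lemma~\ref{lem:blocks} it contributes
\[
O\big(|\cY|\lambda_B\,n^{-|U|}p^{-|F|}\big)\le k^{O(1)}n^{-c_0}.
\]
So the expected number is at most $k^{O(\ell)}n^{-c_0\ell}$. The case $\ell=1$ gives the second claim. For large $\ell$, w.o.p.\ there is no such sequence.

Now build a sequence greedily. Call an instance \emph{covered} if all its edges lie in terms already chosen. If an uncovered instance shares a new vertex with a chosen term, append it. Otherwise, if two uncovered instances share a new vertex, append both. Each step creates one overlapping term, so the process stops after fewer than $\ell$ steps. At that point the uncovered instances are pairwise disjoint, and there are $O(1)$ covered ones.
\end{proof}

\begin{lemma}\label{lem:bern}
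Let $\cY$ be as above, and let $w_y\le w_*$ be nonnegative integers. Put $S=\sum_{y\in\cY}w_yT_B(y)$ and $\sigma^2=\lambda_B\sum_yw_y^2$. For every $a$ there is a constant $C_a$ such that, for all $z>0$,
\[
\Pr\big(|S-\E S|>z+C_aw_*\big)\le2\exp\Big(-\frac{z^2}{4\sigma^2+2w_*z}\Big)+n^{-a}.
\]
In particular, w.o.p.\ $|S-\E S|=O(\sigma\sqrt k+w_*k)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:disj}, outside an event of probability $n^{-a}$ we have $S\le S'+C_aw_*$, where $S'$ is the largest weight of a disjoint family of instances. For $0\le\theta\le1/w_*$, Lemma~\ref{lem:L} gives
\[
\E\,\ee^{\theta S'}\le\exp\Big(\lambda_B\sum_y(\ee^{\theta w_y}-1)\Big)\le\exp(\theta\,\E S+\theta^2\sigma^2).
\]
Taking $\theta=z/(2\sigma^2+w_*z)$ bounds the upper tail.

For the lower tail we use Janson's inequality~\cite{Janson}, listing each potential instance on $y$ with multiplicity $w_y$. It gives $\Pr(S\le\E S-z)\le\exp(-z^2/(2\bar\Delta))$. Here $\bar\Delta$ is the sum of $w_{y}w_{y'}\,\E\xi_b\xi_{b'}$ over ordered pairs of potential instances $b$ on $y$ and $b'$ on $y'$ that share an edge. The pairs with $b=b'$ contribute $\sigma^2$. By Lemma~\ref{lem:blocks}, the others contribute
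\[
O\Big(\big(\textstyle\sum_yw_y\big)^2\lambda_B^2n^{-c_0}\Big)\le O(|\cY|\lambda_Bn^{-c_0})\,\sigma^2 .
\]
Hence $\bar\Delta\le2\sigma^2$.
\end{proof}

Let $\cY_B(x)$ be the set of sites of $B$ that occur in some copy of $B^-$ at $x$. It is independent of the edges of $B$. For a free block it does not depend on $x$, and we write $\cY_B$. We measure the irregularity of the free blocks by
\[
K:=\max\Big\{2,\ \max_{B\text{ free}}\ \max_{y\in\cY_B}T_B(y)/\lambda_B\Big\}.
\]

\begin{lemma}\label{lem:tidy}
We have $\E[K^s;\,K>2]=o(1)$. Moreover, w.o.p.\ the following hold for all $x$ and $B$.
\begin{enumerate}
\item $|\cY_B(x)|\le k^{O(1)}$, and the instances on these sites are pairwise disjoint after $O(1)$ deletions.
\item Every site of $B$ lies in $O(1)$ copies of $B^-$ at $x$, and every vertex in a class of $V_B$ lies in $O(1)$ copies of $\dn B$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
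Apply Lemma~\ref{lem:bern} to a single site. For $u\ge2$ it gives $\Pr(T_B(y)>u\lambda_B)\le2\ee^{-\Omega(u\omega)}+n^{-a}$. Since $\E|\cY_B|\le\omega^{e_H}$, we get
\[
\Pr(K>u)\le s\,\omega^{e_H}\big(2\ee^{-\Omega(u\omega)}+n^{-a}\big).
\]
As $K\le n^{v_H}$ and $\omega\to\infty$, the first claim follows.

The same lemma shows that w.o.p.\ all $T_B(y)$ are $O(\lambda_B+k)$. So there are $k^{O(1)}$ copies of $B^-$ at $x$. Lemma~\ref{lem:disj}, applied conditionally on the edges of $B^-$, now gives item~1.

Item~2 follows by induction along $\prec$. The set $B^-$ is the union of the sets $\dn B'$ over the blocks $B'$ with an anchor of $B$ in $V_{B'}$. Hence a site lies in $O(1)$ copies of $B^-$. By item~1, a vertex in a class of $V_B$ lies in $O(1)$ instances on $\cY_B(x)$, and therefore in $O(1)$ copies of $\dn B$.
\end{proof}

\subsection{Using the $L$-function method to control all scales}

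Let $\cF$ be a nonempty family of copies of a down-set $A$ at $x$, and let $\varphi\in\cF$ be uniformly random. For a down-set $A'\subseteq A$, let $P_{A'}(\varphi)$ be the fraction of the members of $\cF$ that agree with $\varphi$ on $V(A')$. For $B\in A$ define
\[
N_B(\varphi):=\frac1{P_{\dn B}(\varphi)},\qquad\tau_B(\varphi):=\frac{P_{B^-}(\varphi)}{P_{\dn B}(\varphi)}\ge1 .
\]
One can think of $N_B$ as the effective number of copies of $\dn B$, and of $\tau_B$ as the effective number of instances per site.

A statement holds for \emph{most} $\varphi$ if the exceptional fraction can be made any given positive constant by enlarging the implied constants. Let $y$ be the site of $B$ used by $\varphi$. Summing over the copies of $\dn B$ gives $\E_\varphi[\tau_B/T_B(y)]\le1$. Hence
\begin{equation}\label{eq:tau}
\tau_B=O(T_B(y))\quad\text{for most }\varphi .
\end{equation}
We say that $\varphi$ \emph{pays for} $B$ if
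\[
N_B\ln(\ee+\tau_B/\lambda_B)=O(k).
\]
The left side is roughly the large-deviation cost of seeing $\tau_B$ instances on each of $N_B/\tau_B$ sites. Our aim is to show that a typical copy pays for every block in which it has an excess.

\paragraph{A first attempt.} One could take a union bound over the sets of sites that carry many instances. This works when a single such site is already very unlikely. Call a site $y\in\cY_B(x)$ \emph{crowded} if $T_B(y)>10\lambda_B$.

\begin{lemma}\label{lem:crowd}
Suppose that $\omega\ge k^{1/e_H}$. W.o.p.\ the following holds for all $x$, $A$, $\cF$ and $B\in A$: most $\varphi\in\cF$ either pay for $B$ or use a site of $B$ that is not crowded.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_B$ and $g(u)=u\ln(u/\lambda)$. Condition on $\cY=\cY_B(x)$, which we may assume has size $k^{O(1)}$. Fix $\cY'\subseteq\cY$ and integers $u_y\ge\ee^2\lambda$ for $y\in\cY'$. Apply Lemma~\ref{lem:L} with weight $\ln(u_y/\lambda)$ for the instances on $y$. It shows that a disjoint family with $u_y$ instances on each $y\in\cY'$ exists with probability at most
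\[
\exp\Big(\sum_y(u_y-g(u_y))\Big)\le\exp\Big(-\frac12\sum_yg(u_y)\Big).
\]
Summing over all choices with $\sum_yg(u_y)\ge4ak$ gives at most
\[
n^{-a}\Big(1+\sum_{u\ge\ee^2\lambda}\ee^{-g(u)/4}\Big)^{|\cY|}\le n^{-a}\exp(3|\cY|\ee^{-\lambda})=O(n^{-a}).
\]
After $O(1)$ deletions, a crowded site keeps at least $\max\{\ee^2\lambda,T_B(y)/2\}$ instances. So w.o.p.\ the sum of $g(T_B(y))$ over the crowded sites is $O(k)$.

By Lemma~\ref{lem:tidy}, a site $y$ lies in $O(T_B(y))$ copies of $\dn B$. Therefore, for every $\cF$,
\[
\E_\varphi\big[\mathbf 1(y\text{ crowded})\,N_B\ln(T_B(y)/\lambda)\big]=O(k).
\]
Markov's inequality and~\eqref{eq:tau} finish the proof.
\end{proof}

When $\omega$ grows slowly, crowded sites are common and this argument fails. The cost of choosing the sites then exceeds the cost of crowding them.

\paragraph{Multi-scale bound.} To avoid that cost, we give every site its own scale. For each instance we choose a weight whose $L$-function mass is proportional to the share of copies passing through its site. The masses then add up to at most $1$, however many scales occur.

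\begin{thm}\label{thm:multi}
W.o.p.\ the following holds for all $x$ and $B$. Let $\cF$ be the family of all copies of $H^*$ at $x$, and suppose that it is nonempty. Then most $\varphi\in\cF$ either pay for $B$ or satisfy $\tau_B=O(\lambda_B)$.
\end{thm}

\begin{proof}
Fix $x$ and $B$, and write $\lambda=\lambda_B$. For a placement $b$ of $V(\dn B)$, let $b^-$ be its restriction to $V(B^-)$, and let $E_b$ be the image of the edges of $B$.

Independently of the graph $G$, declare each potential edge of $B$ \emph{hidden} with probability $\eta=1/(8e_B)$. Let $\Omega$ be the set of hidden pairs. Among the copies of $H^*$ at $x$ that use no hidden edge, let $Q(b^-)$ be the fraction that extend $b^-$. If there are no such copies, put $Q=0$. Let $Z$ be the variable of Lemma~\ref{lem:L} for the placements $b$ with $E_b\subseteq\Omega$ and the weights
\[
a_b=\ln\big(1+kQ(b^-)/\lambda\big).
\]
These weights are determined by $\Omega$ and by the edges outside $\Omega$. Conditionally on this information, Lemma~\ref{lem:L} gives
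\[
\E\,\ee^Z\le\exp\Big(\sum_{b^-}\lambda\cdot\frac{kQ(b^-)}\lambda\Big)\le\ee^k .
\]
By Jensen's inequality, $\E_G\exp(\E_\Omega Z)\le\ee^k$. Hence w.o.p.\ $G$ satisfies $\E_\Omega Z=O(k)$. Fix such a $G$ that also satisfies the conclusions of Lemma~\ref{lem:tidy}.

From now on, $b$ ranges over the restrictions to $V(\dn B)$ of members of $\cF$. Let $P(b)$ and $P(b^-)$ be the fractions of $\cF$ that extend $b$ and $b^-$. Let $P^+(b)$ be the sum of $P(b')$ over those $b'$ that have the same restriction $b^-$ and satisfy $E_{b'}\cap E_b\ne\emptyset$. Call $b$ \emph{stable} if $P^+(b)\le P(b^-)/8$.

Let $b$ be stable and condition on $E_b\subseteq\Omega$. Consider the members of $\cF$ that extend $b^-$. At most $1/8$ of them meet $E_b$, and each of the others has a hidden edge with probability at most $1/8$. By Markov's inequality, with probability at least $1/2$, at least half of them have no hidden edge. In that case $Q(b^-)\ge P(b^-)/2$.

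By Lemma~\ref{lem:tidy}, each $E_b$ meets $O(1)$ others. So the $b$'s split into $O(1)$ families with pairwise disjoint edge sets, which gives $\sum_{b:E_b\subseteq\Omega}a_b=O(Z)$. Since $\Pr(E_b\subseteq\Omega)=\eta^{e_B}$ is a constant, averaging over $\Omega$ yields the multi-scale inequality
\begin{equation}\label{eq:multi}
\sum_{b\text{ stable}}\ln\Big(1+\frac{kP(b^-)}{\lambda}\Big)=O(k).
\end{equation}

Now let $b$ be the restriction of a random $\varphi$. We have $\E_\varphi[P^+(b)/P(b)]=\sum_bP^+(b)=O(1)$. So for most $\varphi$, either $b$ is stable or $\tau_B=O(1)$. Also $P(b^-)=\tau_B/N_B$. By~\eqref{eq:multi} and Markov's inequality, for most $\varphi$ the stable case implies
\[
N_B\ln\Big(1+\frac k{N_B}\cdot\frac{\tau_B}\lambda\Big)=O(k).
\]
If $N_B\le k$, this shows that $\varphi$ pays for $B$. If $N_B>k$, then by concavity the left side is at least $k\ln(1+\tau_B/\lambda)$, so $\tau_B=O(\lambda)$.
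\end{proof}

\subsection{From a typical copy to the formula}

The constraints just obtained lead to a finite optimization problem, whose solution is $\Gamma$.

A \emph{plan} on a set $A$ of blocks consists of numbers $t_B\ge1$ for $B\in A$, with $t_B\le\lambda_B$ for the free blocks. Its \emph{value} is $\prod_{B\in A}t_B$. Its \emph{cost} is the maximum, over the grounded blocks $B\in A$, of
\[
\Big(\prod_{B'\in A,\ B'\preceq B}t_{B'}\Big)\ln(\ee+t_B/\lambda_B).
\]

\begin{lemma}\label{lem:plan}
Every plan on $A$ of cost $O(k)$ has value $O(\Gamma(A))$. Conversely, some plan on $A$ has cost at most $2k$ and value $\Gamma(A)$.
\end{lemma}

\begin{proof}
We use two properties of the increasing function $\kappa$. First, $\kappa(u\nu)\le(1+\ln u)\kappa(\nu)$ for $u\ge1$. Second, $N\ln(\ee+N/\nu)=O(k)$ implies $N=O(\kappa(\nu))$. Indeed, if $N\ge\kappa(\nu)$, then $\ee+N/\nu\ge(\ee+k/\nu)^{1/2}$. Both claims are proved by induction on $|A|$, in the notation of Definition~\ref{def:gamma}.

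Take a plan of cost $O(k)$. Let $z$ be the product of $t_B$ over the shared blocks, and let $z_i$ be the product over the shared blocks below $B_i$. Then $z_i\le z$ and $\prod_iz_i\ge z^2$. Put
\[
N_i=z_i\,t_{B_i}\prod_{B\in A_i}t_B .
\]
Restricting the plan to $A_i$ does not increase its cost, so by induction $N_i=O(z\Gamma(A_i)t_{B_i})$. The cost bound at $B_i$ and the two properties now give $N_i=O\big((1+\ln z)\,\kappa(\lambda_{B_i}\Gamma(A_i))\big)$. Hence the value is
\[
\prod_{B\in A_0}t_B\cdot z\prod_i\frac{N_i}{z_i}=O\Big(\frac{(1+\ln z)^\ell}{z}\,\Gamma(A)\Big)=O(\Gamma(A)).
\]

For the converse, put $t_B=\lambda_B$ on $A_0$ and $t_B=1$ on the shared blocks. On $A_i$ take a plan of value $\rho=\Gamma(A_i)\ge1$, and let $\kappa_i=\kappa(\lambda_{B_i}\rho)\in[1,k]$.

If $\kappa_i\ge\rho$, put $t_{B_i}=\kappa_i/\rho$. The cost at $B_i$ is then at most $k$. If $\kappa_i<\rho$, put $t_{B_i}=1$ and raise the numbers on $A_i$ to a common power in $[0,1]$ so that their product is $\kappa_i$. The cost at $B_i$ is then at most $2k$, and the costs inside $A_i$ do not increase. A shared block has cost at most $2$. The value of this plan is $\Gamma(A)$.
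\end{proof}

\begin{thm}\label{thm:count}
Let $\cF$ be a nonempty family of copies of a down-set $A$ at $x$. Suppose that for at least half of the $\varphi\in\cF$ there is a set $\mathcal P(\varphi)$ of grounded blocks such that
\begin{enumerate}
\item $\varphi$ pays for every $B\in\mathcal P(\varphi)$, and
\item $\tau_B=O(K\lambda_B)$ for every other $B\in A$.
\end{enumerate}
Then for one such $\varphi$, the down-set $J$ generated by $\mathcal P(\varphi)$ satisfies
\[
|\cF|=O(K^s)\,\mu_A\,\frac{\Gamma(J)}{\mu_J}.
\]
\end{thm}

\begin{proof}
For any down-sets $A',A''\subseteq A$, summing over the restrictions to $V(A'\cup A'')$ gives
\[
\E_\varphi\frac{P_{A'}P_{A''}}{P_{A'\cap A''}P_{A'\cup A''}}\le1 .
\]
By Markov's inequality, we can fix a $\varphi$ that satisfies the hypothesis and for which all these ratios are $O(1)$.

List the blocks of $A$ in an order compatible with $\prec$, and let $I_i$ consist of the first $i$ of them. For the $i$-th block $B$ put $t_B=P_{I_{i-1}}/P_{I_i}\ge1$. Then $\prod_Bt_B=|\cF|$. If a down-set $A'$ contains $B$, the bound for the pair $A'\cap I_i$ and $I_{i-1}$ gives
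\[
t_B=O\big(P_{A'\cap I_{i-1}}/P_{A'\cap I_i}\big).
\]
Taking $A'=\dn B$ shows that $t_B=O(\tau_B)$. Taking $A'=\dn B^*$ and multiplying over $B\preceq B^*$ shows that $\prod_{B\preceq B^*}t_B=O(N_{B^*})$ for every $B^*\in A$.

Put $t'_B=\max\{1,t_B/(C'K)\}$ for a large constant $C'$. Then $t'_B\le\tau_B$ for all $B$, and $t'_B\le\lambda_B$ outside $\mathcal P(\varphi)$. So $t'$ restricted to $J$ is a plan, and its cost at each block of $\mathcal P(\varphi)$ is $O(k)$. Any other grounded block $B\in J$ has $t'_B\le\lambda_B$ and lies below some $B^*\in\mathcal P(\varphi)$. Its cost is therefore $O(N_{B^*})=O(k)$. Lemma~\ref{lem:plan} now gives
\[
|\cF|\le(C'K)^s\prod_{B\in A}t'_B=O(K^s)\,\Gamma(J)\prod_{B\in A\setminus J}\lambda_B .\qedhere
\]
\end{proof}

\section{Extension counts: upper and lower bounds}

We now prove Theorem~\ref{thm:main}, in three steps.
\begin{enumerate}
\item We bound the largest deviation in the partite model, using Section~\ref{sec:blocks} when $\Phi$ is polylogarithmic.
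\item We transfer the bound to $G(n,p)$ by averaging over partitions.
\item We prove the lower bounds by adding edges to $G(n,p)$ in a way that barely changes its distribution.
\end{enumerate}

\subsection{The upper bound in the partite model}

We use the following form of the inequality of Schudy and Sviridenko~\cite{SS}.

\begin{thm}[\cite{SS}]\label{thm:SS}
Let $f=\sum_Iw_I\prod_{i\in I}\xi_i$ be a multilinear polynomial of degree at most $q$ in independent Bernoulli variables of mean $p$. Let $M=\max_{S\ne\emptyset}\sum_{I\supseteq S}|w_I|p^{|I|-|S|}$. There is a constant $C_q$ such that, for all $u\ge1$,
\[
\Pr\Big(|f-\E f|>C_q\big(\sqrt{u\Var f}+u^qM\big)\Big)\le\ee^{2-u}.
\]
\end{thm}

\begin{prop}\label{prop:upper}
In the partite model, let $D'=\max_x|X_{H,x}/\mu_H-1|$. There is a constant $C_1$ such that
\[
\E(D'-C_1\Lambda)_+=O(\Phi^{-1/2})+o(\Lambda).
\]
\end{prop}

\begin{proof}
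We always have $D'\le n^{O(1)}$ and $\Phi\le n^2$, so we may work on events that hold w.o.p.

\medskip\noindent\emph{Case 1: $\Phi\ge k^{2e_H}$.} Let $H_0$ be the set of edges with no root endpoint. The count $X_{H_0}$ does not depend on $x$, and $\E|X_{H_0}/\mu_{H_0}-1|=O(\Phi^{-1/2})$ by~\eqref{eq:var}. The polynomial
\[
f=X_{H,x}/\mu_H-X_{H_0}/\mu_{H_0}
\]
has mean $0$ and variance $O(1/\Phig)$, again by~\eqref{eq:var}. Fixing the edges of a copy of $J$ multiplies an expected count by $1/\mu_J$ times $\mu_J$-many fewer choices; precisely, the sum defining $M$ is at most $1/\mu_J$ for each of the two normalized counts. Hence $M\le2/\Phi$. By Theorem~\ref{thm:SS}, w.o.p.\ for all $x$
\[
|f|=O\big(\sqrt{k/\Phig}+k^{e_H}/\Phi\big)=O(\Lambda+\Phi^{-1/2}).
\]

\medskip\noindent\emph{Case 2: $\Phi<k^{2e_H}$.} Now $\omega\le k^{2e_H}$, so Section~\ref{sec:blocks} applies. We first reduce to $H^*$. Regard the vertices of $H^*$ as additional roots. By Lemma~\ref{lem:blocks}, every nonempty $F\subseteq H\setminus H^*$ has $\mu_{H^*\cup F}/\mu_{H^*}\ge n^{c_0}$. Theorem~\ref{thm:SS} then shows that w.o.p.\ every placement of $R\cup V(H^*)$ has $(1\pm n^{-c_0/3})\mu_H/\mu_{H^*}$ extensions to $H$.

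Let $J_{\mathrm f}$ be the down-set of free blocks. It suffices to show that w.o.p., for all $x$,
\begin{equation}\label{eq:goal}
\Big|\frac{X_{H^*,x}}{\mu_{H^*}}-1\Big|\le\Big|\frac{X_{J_{\mathrm f}}}{\mu_{J_{\mathrm f}}}-1\Big|+O(K^s\Lambda).
\end{equation}
Indeed, the first term on the right has expectation $O(\Phi^{-1/2})$, and $\E[K^s;K>2]=o(1)$ by Lemma~\ref{lem:tidy}. If no block is grounded, \eqref{eq:goal} is trivial. Otherwise there are two subcases.

\medskip\noindent\emph{Case 2a: $\Phig<k$.} Here $\Lambda\ge1$, so we only need $X_{H^*,x}=O(K^s\Lambda\mu_{H^*})$. Let $\cF$ be the family of all copies of $H^*$ at $x$. For most $\varphi$, the free blocks have $\tau_B=O(K\lambda_B)$ by~\eqref{eq:tau}. By Theorem~\ref{thm:multi}, each grounded block is either paid for or has $\tau_B=O(\lambda_B)$. Apply Theorem~\ref{thm:count}. The resulting $J$ is empty or grounded, so $\Gamma(J)/\mu_J\le\Lambda$.

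\medskip\noindent\emph{Case 2b: $\Phig\ge k$.} Since $H^*$ is grounded, $\omega^{e_H}\ge\mu_{H^*}\ge k$, and Lemma~\ref{lem:crowd} applies. Call a copy \emph{crowded} if it uses a crowded site of some grounded block. For a down-set $A$, let $X^{\mathrm{cr}}_A$ count the crowded copies of $A$ at $x$.

Apply Theorem~\ref{thm:count} to these copies, with $\mathcal P(\varphi)$ the set of grounded blocks at which $\varphi$ uses a crowded site. Its hypotheses follow from Lemma~\ref{lem:crowd} and~\eqref{eq:tau}. As $\mathcal P(\varphi)$ is nonempty, we obtain
\begin{equation}\label{eq:cr}
X^{\mathrm{cr}}_A=O(K^s\Lambda\mu_A).
\end{equation}

Now start from $J_{\mathrm f}$ and add the grounded blocks one at a time, in an order compatible with $\prec$. Consider the step from $A$ to $A^+=A\cup\{B\}$. For a site $y$ of $B$, let $w_y$ and $w'_y$ count the uncrowded and the crowded copies of $A$ at $x$ that contain $y$. Then
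\[
X_{A^+,x}-\lambda_BX_{A,x}=\sum_yw_y\big(T_B(y)-\lambda_B\big)+\sum_yw'_y\big(T_B(y)-\lambda_B\big).
\]
The second sum has absolute value at most $X^{\mathrm{cr}}_{A^+}+\lambda_BX^{\mathrm{cr}}_A$. By~\eqref{eq:cr}, this is $O(K^s\Lambda\mu_{A^+})$.

In the first sum, the weights are supported on $\cY_B(x)$ and are independent of the edges of $B$. When an uncrowded copy is built block by block, there are at most $10K\lambda_{B'}$ choices at each block $B'$. Together with Lemma~\ref{lem:tidy}, this gives
\[
\sum_yw_y=O(K^s\mu_A),\qquad\max_yw_y=O\Big(K^s\frac{\mu_A}{\mu_{B^-}}\Big)=O\Big(K^s\frac{\mu_{A^+}}{\mu_{\dn B}}\Big).
\]
By Lemma~\ref{lem:bern}, w.o.p.\ the first sum has absolute value
\[
O(K^s\mu_{A^+})\Big(\sqrt{k/\mu_{\dn B}}+k/\mu_{\dn B}\Big)=O(K^s\Lambda\mu_{A^+}),
\]
because $\mu_{\dn B}\ge\Phig\ge k$. Dividing by $\mu_{A^+}$ and adding over the steps proves~\eqref{eq:goal}.
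\end{proof}

\subsection{The upper bound in $G(n,p)$}

Choose disjoint classes $W_u\subset[n]$ of size $n'=\lfloor n/|V(H)|\rfloor$ uniformly at random. They induce a partite model with $n'$ in place of $n$. This changes $\Phi$ and $\Lambda$ only by constant factors.

Fix the graph and a placement $x$. With probability $\Omega(1)$, each root is placed in its own class. Conditionally on this event, all extensions of $x$ are equally likely to respect the classes. Hence the normalized partite count at $x$ has conditional mean exactly $X_x/\mu$. It follows that, for a suitable constant $C_2$,
\[
D\le C_2\Lambda+O\big(\E_W(D'-C_2\Lambda)_+\big),
\]
where $\E_W$ is the average over the classes. Proposition~\ref{prop:upper} and Markov's inequality give the upper bound of Theorem~\ref{thm:main}.

\subsection{The lower bound}

Let $G=G(n,p)$ with $p\le1/2$. Fix disjoint classes $W_u$ of size $n'$, and let $x$ be a uniformly random placement of the roots in their classes.

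\begin{lemma}\label{lem:plant}
Let $G^+\supseteq G$ be a random graph whose law is at total variation distance $o(1)$ from that of $G$. Suppose that whp $X_x(G^+)\ge X_x(G)+\theta\mu$. Then whp $D\ge\theta/2$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the increasing event that some extension count is at least $(1+\theta/2)\mu$. Then
\[
\Pr(G^+\in\mathcal E,\ G\notin\mathcal E)=\Pr(G^+\in\mathcal E)-\Pr(G\in\mathcal E)=o(1).
\]
If $D(G)<\theta/2$ and $X_x$ increases by at least $\theta\mu$, then $G\notin\mathcal E$ and $G^+\in\mathcal E$.
\end{proof}

In both applications we bound the total variation distance by showing that the likelihood ratio $\mathcal L$ of $G^+$ to $G$ has $\E\mathcal L^2=1+o(1)$.

\begin{lemma}\label{lem:gauss}
If $k\le\Phig<\infty$, then whp $D=\Omega(\sqrt{k/\Phig})$.
\end{lemma}

\begin{proof}
Take a grounded $J$ with $\mu_J=\Phig$ and an edge $\rho u\in J$ at a root $\rho$. Put $\alpha=\frac14\sqrt{k/\Phig}$. Let $U_x$ be the set of images of $u$ under the partite placements of $V(J)$ for which all edges of $J$ other than $\rho u$ are present.

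By~\eqref{eq:var}, whp $|U_x|\le2\Phig/p$. When this holds, form $G^+$ by adding each absent edge from $x(\rho)$ to $U_x$ independently with probability $\alpha p/(1-p)$. Otherwise let $G^+=G$.

Condition on all edges outside $W_\rho\times W_u$; these determine every $U_x$. Then $\mathcal L$ is the average over $x$ of likelihood ratios $\mathcal L_x$ with mean $1$ and
\[
\E\mathcal L_x^2\le\Big(1+\frac{\alpha^2p}{1-p}\Big)^{2\Phig/p}\le\ee^{4\alpha^2\Phig}=n^{1/4}.
\]
Ratios with different values of $x(\rho)$ are independent. So $\E\mathcal L^2\le1+n^{1/4}/n'$.

Every partite copy of $H$ at $x$ sends $u$ into $U_x$. So whp the increase in $X_x$ is at least a partite count in which the edge $\rho u$ has density $\alpha p$. This count has mean $\Omega(\alpha\mu)$. As in~\eqref{eq:var}, its relative variance is $O(1/\Phi+1/(\alpha\Phig))=o(1)$. Now apply Lemma~\ref{lem:plant}.
\end{proof}

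\begin{lemma}\label{lem:poisson}
If $\omega\le k^{O(1)}$ and $J$ is grounded and primal, then whp $D=\Omega(\Gamma(J)/\mu_J)$.
\end{lemma}

\begin{proof}
Removing the set $A_0$ of Definition~\ref{def:gamma} from $J$ does not change $\Gamma(J)/\mu_J$. So assume that all maximal blocks of $J$ are grounded. Take the plan from Lemma~\ref{lem:plan} and replace each $t_B$ by $\max\{1,\lfloor\gamma t_B\rfloor\}$, where $\gamma>0$ is a small constant. The new plan is integral, has cost at most $2\gamma k$, and has value at least $(\gamma/2)^s\Gamma(J)$.

\medskip\noindent\emph{The structure.} Form an abstract graph with one instance of $B$ for every $B\in J$ and every index vector in $\prod_{B'\preceq B}[t_{B'}]$. Each instance has its own new vertices. Its anchors are roots, or are taken from the instances indexed by the restrictions of its vector. This graph has $O(k)$ instances and contains $\prod_Bt_B$ copies of $J$. The anchors of an instance determine all coordinates of its index vector except the one at $B$. So each site carries at most $t_B$ instances.

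We first find the free instances inside $G$. Apply Lemmas~\ref{lem:disj} and~\ref{lem:bern} with class size $n'$, and recall that $\E|\cY_B|\le\omega^{e_H}$. Whp, for each free $B\in J$, the instances on $\cY_B$ are pairwise disjoint and every site of $\cY_B$ carries $\Omega(\lambda_B)$ of them. Since $t_B\le\max\{1,\gamma\lambda_B\}$, we can embed the free instances greedily. We do this using only the edges of the free blocks of $J$, and we condition on those edges. If the embedding fails, let $G^+=G$.

Next, send the roots to $x$ and embed the new vertices of the grounded instances injectively and uniformly at random into their classes. Let $S$ be the image of the edges of the grounded instances, and put $G^+=G\cup S$.

\medskip\noindent\emph{The structure is undetectable.} We have $\mathcal L=\E_S[p^{-|S|}\mathbf 1(S\subseteq G)]$. Hence $\E\mathcal L^2=\E\,p^{-|S\cap S'|}$, where $(x',S')$ is an independent copy of $(x,S)$. Fix $(x,S)$ and $x'$, and embed $S'$ one instance at a time, in an order compatible with $\prec$.

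Consider an instance of $B$. Let $U$ be the set of its new vertices that land on vertices of $S$, and let $F$ be the set of its edges that land in $S$. It multiplies $p^{-|S\cap S'|}$ by $p^{-|F|}$. Given the past, we bound the expectation of this factor in three cases.
\begin{itemize}
\item If $U=\emptyset$, the factor is $1$.
\item The outcomes with $U\ne\emptyset$ and $F\neq B$ contribute $\sum_{U,F}O(k/n)^{|U|}p^{-|F|}\le n^{-c_0/2}$, by Lemma~\ref{lem:blocks}.
\item If $F=B$, then, because $V_B$ is connected, the instance coincides with one of the at most $t_B$ instances of $S$ on the same site. These outcomes contribute $O(t_B/\lambda_B)$.
\end{itemize}
The product over all grounded instances of the bounds $1+n^{-c_0/2}+O(t_B/\lambda_B)$ is $\exp(O(\gamma k))$, by the bound on the cost. We choose $\gamma$ so that this is at most $n^{c_0/4}$.

Suppose that $x$ and $x'$ have no vertex in common. Every grounded block has an anchor that is a root or a new vertex of a grounded block. So the first instance with $U\ne\emptyset$ cannot have $F=B$. Splitting according to this first instance, we get
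\[
\E\,p^{-|S\cap S'|}\le1+O(k)\,n^{-c_0/2}\,n^{c_0/4}.
\]
The placements share a vertex with probability $O(1/n)$, and that case contributes $O(n^{c_0/4-1})$. Hence $\E\mathcal L^2=1+o(1)$.

\medskip\noindent\emph{The gain.} Since $p|S|=o(1)$, whp $S\cap G=\emptyset$. In that case every extension to $H$ of a planted copy of $J$ is new. The edges of $H\setminus J$ are independent of everything used so far. As $J$ is primal, every $J'\supsetneq J$ has $\mu_{J'}/\mu_J\ge\omega$. By~\eqref{eq:var} with $V(J)$ added to the roots, each planted copy has $\Omega(\mu/\mu_J)$ extensions with probability $1-o(1)$. By Markov's inequality, whp at least half of the planted copies do. So $X_x$ increases by $\Omega(\mu\,\Gamma(J)/\mu_J)$, and Lemma~\ref{lem:plant} applies.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Write $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1=\sqrt{k/\Phig}$. Since $\kappa\le k$, we have $\Lambda_2\le k^s/\Phig$. If $\Phig\ge k^{2s}$, then $\Lambda_2\le\Lambda_1$. Otherwise $\omega\le k^{2s}$, and Lemma~\ref{lem:poisson} gives $D=\Omega(\Lambda_2)$.

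If $\Phig\ge k$, Lemma~\ref{lem:gauss} gives $D=\Omega(\Lambda_1)$. If $\Phig<k$, a subgraph attaining $\Phig$ is primal. A minimal grounded block $B$ in it has $\mu_{\dn B}=\Phig$ and $\Gamma(\dn B)=\kappa(\Phig)$. Therefore
\begin{equation}\label{eq:dom}
\Lambda_2\ge\kappa(\Phig)/\Phig=\Omega(\Lambda_1)\qquad\text{when }\Phig<k .
\end{equation}
In all cases, whp $D\ge c\Lambda$.

It remains to show that whp $D\ge\Phi^{-1/2}/h$. Passing to subsequences, we may assume that $\Phig/\Phi$ is bounded or tends to infinity. If it is bounded, then $\Lambda\gg\Phi^{-1/2}$ and we are done.

Otherwise fix $x$, and let $G-x$ be $G$ with the images of the roots deleted. The variable $\E[X_x\mid G-x]$ is a constant multiple of the number of copies of $H_0$ in $G-x$. By Ruci\'nski's theorem~\cite{Rucinski}, a subgraph count is asymptotically normal when $p\le1/2$ and the expected counts of all its nonempty subgraphs tend to infinity. Its relative variance here is $\Theta(1/\Phi)$, by~\cite[Lemma 3.5]{JLR}.

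Only pairs of extensions that share an edge at a root contribute to $\E\,\Var(X_x\mid G-x)$. So this quantity is $O(\mu^2/\Phig)=o(\mu^2/\Phi)$. Thus $X_x$ is asymptotically normal with standard deviation $\Theta(\mu\Phi^{-1/2})$, and the bound follows. This proves Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}

The function $J\mapsto mv_J-e_J$ is nonnegative and submodular. So if $J$ and $J'$ are primal, then $J\cup J'$ and $J\cap J'$ are primal, and $V(J\cap J')=V(J)\cap V(J')$. A primal $J$ contains every edge whose non-root endpoints all lie in $V(J)$, since adding such an edge would give density above $m$. Hence every edge of a block $B=J_i\setminus J_{i-1}$ has an endpoint in $V_B$, and $e_B=m|V_B|$.

Let $U$ and $F$ be as in item~3. If $F\ne\emptyset$, then $J_{i-1}\cup F$ is not primal, by the maximality of the chain. So $|F|<m|U|$, and this also holds for $F=\emptyset$. There are finitely many pairs $(U,F)$, and $p\ge n^{-1/m}$. This gives item~3 for a small enough $c_0$. If $V_B$ were disconnected, adding the strict inequalities for its components would give $e_B<m|V_B|$. This proves item~2.

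A down-set of blocks covers exactly the new vertices of its members, so its union is primal. Conversely, let $J$ be primal. Then $J\subseteq H^*$, and $(J\cap J_i)\cup J_{i-1}$ is primal for each $i$. So every block is contained in $J$ or disjoint from it. Suppose that a block contained in $J$ has an anchor $u\in V_{B'}$, where $B'=J_j\setminus J_{j-1}$. Then $u\in V(J)\cap V(J_j)=V(J\cap J_j)$. All edges of $J_j$ at $u$ lie in $B'$, so $B'\subseteq J$. Thus $J$ is the union of a down-set. The bound for non-primal $J$ holds after decreasing $c_0$, since there are finitely many subgraphs.

\section{Proof of the corollaries}\label{app:cor}

\paragraph{Corollary~\ref{cor:conc}.} The limits follow from Theorem~\ref{thm:main} with a slowly growing $h$. The theorem also gives the final equivalence when $\Phi\to\infty$; note that $\Lambda\to0$ for $p>1/2$.

It remains to see that $\Phi\to\infty$ is necessary. Suppose that $\mu_J=O(1)$ along a subsequence for some $J\ne\emptyset$. By Harris's inequality, a fixed $x$ has no extension to $J$ with probability at least $(1-p^{e_J})^{n^{v_J}}=\Omega(1)$. In that case $D\ge1$.

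\paragraph{The example.} Put $d=np^2$. Here $m=2$. The blocks are the $K_4$, with $\lambda=d^3$, and two incomparable blocks above it, each with $\lambda=d$. All three are grounded. So
\[
\Lambda=\sqrt{\frac k{\Phig}}+\max\Big\{\frac{\kappa(d^3)}{d^3},\ \frac{\kappa(d\,\kappa(d^3))}{d^4},\ \frac{\kappa(d)^2}{d^5}\Big\},
\]
where $\Phig\ge\min\{d^3,n^{c_0}\}$. We have $k/\ln(\ee+k)\le\kappa(d)\le k$ for $d\ge1$, and $\kappa(d)=\Theta(k/\ln k)$ for $1\le d\le\sqrt k$. So the last term tends to $0$ if and only if $d\gg(k/\ln k)^{2/5}$. In that range $d^3\gg k$, and the other terms tend to $0$ as well.

\paragraph{Corollary~\ref{cor:max}.} The upper bound follows from $\max_xX_x\le(1+D)\mu$. For the lower bound, a fixed $X_x$ has variance $O(\mu^2/\Phi)$, so whp $X_x\ge\mu/2$. This suffices when $c\Lambda\le1$. When $c\Lambda>1$, a deviation of $c\Lambda\mu$ can only be upwards.

For a tree we have $m=1$, and the primal subgraphs are the subtrees containing the root. The blocks are the single edges. Each is grounded and has $\lambda_B=d$. In Definition~\ref{def:gamma}, the blocks $B_i$ are the edges at the leaves $w$ of $J$, and $A_i$ is a chain of $j(w)-1$ edges. Hence $\Gamma(J)=\prod_wf_{j(w)}$. Finally, $\sqrt{k/\Phig}$ is either at most $1$ or, by~\eqref{eq:dom}, dominated by the other term of $\Lambda$. Since $\mu=\Theta(d^{\,e_H})$, the formula follows.

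\end{document}
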